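\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calK{\mathcal{K}}
\def\calM{\mathcal{M}}
\def\calP{\mathcal{P}}
\def\calT{\mathcal{T}}
\def\ring{\mu^{\circ}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{Aggregation equations beyond pointy potentials:\\
existence and non-uniqueness after blow up}
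\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the attractive aggregation equation
$\pa_t\rho+\dv((\nabla W*\rho)\rho)=0$ in dimension $d\ge2$, when the force
behaves like $|x|^{1-\beta}$ at the origin. For pointy potentials
($\beta=1$), measure solutions are known to be unique. We prove that
uniqueness fails for every $\beta>1$: a uniform ring can break up instantly
into finitely many sticky particles. In the range $1<\beta<3$, which contains
the Newtonian and chemotaxis potentials in the plane, we show that global
solutions without defect measure always exist, and that some smooth compactly
supported data have a continuum of them. For the Newtonian potential in
dimension $d\ge3$, we give a bounded axisymmetric solution which can be
continued after blow up, but only by breaking its symmetry.
\end{abstract}

\section{Introduction}

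We consider the continuation after blow up of solutions to the aggregation
equation
\begin{equation}\label{eq:agg}
\pa_t\rho+\dv\big((\nabla W*\rho)\rho\big)=0,\qquad x\in\RR^d,\quad d\ge2,
\end{equation}
with a probability measure $\rho^{ini}$ as initial datum. The unknown $\rho$
is a density of particles or cells which attract each other through the
potential $W$. In high field limits of the Vlasov--Poisson--Fokker--Planck
system, $W$ is the Newtonian potential, $-\Delta W=\delta_0$
\cite{NPS,Poupaud}. In chemotaxis it is the Bessel potential,
$-\Delta W+W=\delta_0$. We work in the following class.

\begin{definition}\label{def:W}
The potential $W$ is attractive of order $\beta\ge1$ if
$$
\nabla W(x)=-a(|x|)\,x,\qquad a(r)=b(r)\,r^{-\beta},
$$
where $b\in C^1([0,\infty))\cap C^2((0,\infty))$ is positive on
$[0,\infty)$, and $b$, $b'$, $rb''$ are bounded.
\end{definition}

Power laws correspond to constant $b$, and the Newtonian and Bessel
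potentials have order $\beta=d$. Regular solutions blow up in finite time
(see e.g.\ \cite{BCL,BLL}), so that one has to deal with measures.

When $\beta=1$ the potential is Lipschitz continuous and is called
\emph{pointy}. This case is well understood. Measure solutions exist globally,
are unique, and are the limits of sticky particles \cite{CDFLS,CJLV}. James
and Vauchelet \cite{JV} designed schemes which converge after blow up in one
dimension, also for nonlinear velocity laws. Convergence in any dimension and
the order $1/2$ were obtained in \cite{CJLV,DLV}. However, the Newtonian and
Bessel potentials are pointy only when $d=1$.

Much less is known for $\beta>1$. For the planar Newtonian potential, Poupaud
\cite{Poupaud} constructed global solutions of an equation which contains an
additional unknown, the diagonal defect measure; see \cite{DS,LSV} for the
Keller--Segel system. Bertozzi, Garnett and Laurent \cite{BGL} obtained global
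solutions without defect for power laws and radially decreasing data, and for
radial data in the Newtonian case. The collapse of Newtonian patches onto
singular measures is studied in \cite{BLL,HL}. The lack of a uniqueness theory
beyond pointy potentials is pointed out in \cite{BGL,CJLV,DLV}.

The purpose of this work is to decide whether the theory of pointy potentials
extends to $\beta>1$. The existence part does, and the uniqueness part does not.
\begin{itemize}
\item For $1<\beta<3$, every datum with finite first moment has a global
solution without defect measure, and regularized numerical schemes converge to
such solutions along subsequences (Theorems \ref{th:exist} and
\ref{th:conv}). Poupaud's defect measure is in fact zero (Proposition
\ref{prop:defect}).
\item For every $\beta>1$, the uniform measure on a circle has a continuum of
solutions which consist of finitely many sticky particles at each positive
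time (Theorem \ref{th:ring}). Thus $\beta=1$ is the exact threshold for
uniqueness, and particle methods have no well defined limit when $\beta>1$.
\item For $1<\beta<3$, uniqueness fails for data in $C_c^\infty(\RR^d)$
(Theorem \ref{th:smooth}). This covers every order $1<\beta\le2$ in the plane,
including the Newtonian and Bessel potentials, and every order $1<\beta<3$ in
space.
\item For the Newtonian potential in dimension $d\ge3$, uniqueness fails for
bounded data, and no admissibility criterion which is invariant under
rotations can select a single continuation (Theorem \ref{th:newton}).
\end{itemize}
For $\beta\ge3$ we prove neither existence for general data nor non-uniqueness
for smooth data. Our examples are not radially decreasing, so they do not
settle uniqueness within that class, which is asked in \cite{BGL}.

The existence result is significant for $\beta\ge2$, where the kernel of the
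weak formulation is no longer continuous. It relies on a two-particle moment,
a tool used by Fournier and Tardy \cite{FT} to exclude concentration in the
subcritical Keller--Segel equation. Here Dirac masses do form, and the moment
controls the mass close to the diagonal. The main step of the paper is the
fragmentation of the ring, obtained by an infinite cascade of collisions.
Cascades coming from infinitely small scales are a known source of
non-uniqueness for the Euler equations \cite{Shn}, and non-uniqueness for
vortex sheets is proved in \cite{Sz}. Bressan and Nguyen \cite{BN} used
infinitely many collisions, starting from specially designed atomic data, to
show that the multidimensional pressureless sticky particle system is ill
posed. In our case the datum is exactly uniform. Hence the perturbation which
triggers each generation of collisions has to be produced by the previous
generations.

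The paper is organized as follows. Section \ref{sec:agg} deals with existence
and approximation of measure solutions. In Section \ref{sec:ring} we construct
the cascade. Section \ref{sec:nonuniq} shows that rings are formed by regular
data, and draws the consequences.

\section{Aggregation equation}\label{sec:agg}

\subsection{Existence of measure solutions}

Let $\calP_1$ be the set of probability measures on $\RR^d$ with finite first
moment, endowed with the $1$-Wasserstein distance. Let $\calT$ be the set of
$\varphi\in C^2(\RR^d)$ such that $\nabla\varphi$ and $D^2\varphi$ are bounded.
Balls $B(x,r)$ are closed. We put
$$
D_\varphi(\mu)=\frac12\iint_{x\ne y}a(|x-y|)\,(x-y)\cdot
\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\,\mu(dx)\mu(dy).
$$

\begin{definition}\label{def:sol}
A curve $\rho\in C([0,\infty);\calP_1)$ is a weak solution of \eqref{eq:agg} if
\begin{equation}\label{eq:int}
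\int_0^T\!\!\iint_{0<|x-y|\le1}|x-y|^{2-\beta}\rho_t(dx)\rho_t(dy)\,dt<\infty
\quad\text{for all }T>0,
\end{equation}
and if, for all $\varphi\in\calT$ and $0\le s\le t$,
\begin{equation}\label{eq:weak}
\int\varphi\,d\rho_t-\int\varphi\,d\rho_s+\int_s^tD_\varphi(\rho_{t'})\,dt'=0 .
\end{equation}
\end{definition}

For $\beta=1$ this is the distributional formulation of \cite{CJLV}. Condition
\eqref{eq:int} makes the integrals converge absolutely, and it is automatic
when $\beta\le2$.

If $\varphi$ is convex, then $D_\varphi\ge0$ and $\int\varphi\,d\rho_t$ is
nonincreasing. Hence $\rho_t$ is supported in the closed convex hull of the
support of $\rho_0$. For compactly supported data, any $C^2$ function is
therefore an admissible test function. In particular,
\begin{equation}\label{eq:virial}
\int_s^t\!\!\iint_{x\neq y} a(|x-y|)|x-y|^2\rho_{t'}(dx)\rho_{t'}(dy)\,dt'
=\int|x|^2d\rho_s-\int|x|^2d\rho_t .
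\end{equation}

The basic examples are the \emph{sticky particle solutions}
$\rho_t=\sum_k m_k\delta_{X_k(t)}$, where the sum is finite,
\begin{equation}\label{eq:ode}
X_k'=\sum_{l:\,X_l\ne X_k}m_l\,a(|X_l-X_k|)(X_l-X_k),
\end{equation}
and particles merge when they meet. They exist globally for every $\beta$.
Indeed, suppose that the classical solution of \eqref{eq:ode} ends at
$t_*<\infty$. Every $C^2$ function is locally a difference of convex functions,
so $\rho_t$ converges as $t\uparrow t_*$, and its limit has finite support. The
cluster set of each $X_k$ is connected and lies in this support, so $X_k$
converges. At least two of the limits coincide, and we restart with fewer
particles. Condition \eqref{eq:int} follows from \eqref{eq:virial}.

\begin{theorem}\label{th:exist}
Let $1<\beta<3$. For every $\rho^{ini}\in\calP_1$ there is a weak solution with
$\rho_0=\rho^{ini}$. Every weak solution satisfies, for $0<r\le1$,
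\begin{equation}\label{eq:diag}
\int_0^T\!\!\iint_{0<|x-y|\le r}|x-y|^{2-\beta}\rho_t(dx)\rho_t(dy)\,dt
\le C\,r^{(3-\beta)/2},
\end{equation}
where $C$ depends only on $W$, $T$ and the first moment of $\rho_0$.
\end{theorem}

\subsection{Numerical discretization}

For $0<\eps\le1$ let $a_\eps(r)=a(\sqrt{r^2+\eps^2})$, and define
$D^\eps_\varphi$ like $D_\varphi$, with $a_\eps$ in place of $a$. We call
$\rho\in C([0,\infty);\calP_1)$ an \emph{$(\eps,\delta)$-solution} if, for all
$\varphi\in\calT$ and $s\le t$,
\begin{equation}\label{eq:approx}
\Big|\int\varphi\,d\rho_t-\int\varphi\,d\rho_s
+\int_s^tD^\eps_\varphi(\rho_{t'})\,dt'\Big|
\le\delta\,(t-s)\|D^2\varphi\|_\infty .
\end{equation}
The kernel $-a_\eps(|x|)x$ is Lipschitz continuous and bounded by
$C\eps^{1-\beta}$. Hence the corresponding \emph{regularized equation} has a
unique solution for each datum in $\calP_1$, transported by the flow of its
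velocity $v$. This is an $(\eps,0)$-solution, and for atomic data it is the blob
particle method. A viscous term $\nu\Delta\rho$ gives $\delta=C\nu$. In the
semi-discrete upwind scheme on the grid $\Delta x\,\ZZ^d$, the mass at a node
$x$ moves to $x\pm\Delta x\,e_i$ at the rate $v_i^\pm(x)/\Delta x$. By Taylor's
formula, this scheme satisfies \eqref{eq:approx} with
$\delta=C\Delta x\,\eps^{1-\beta}$.

\begin{theorem}\label{th:conv}
Let $1<\beta<3$. Let $\rho^n$ be either weak solutions, or
$(\eps_n,\delta_n)$-solutions with $\eps_n\to0$ and
$\delta_n(1+\eps_n^{2-\beta})\to0$. If $\rho_0^n\to\rho^{ini}$ in $\calP_1$,
then a subsequence converges in $C([0,T];\calP_1)$, for all $T$, to a weak
solution with initial datum $\rho^{ini}$.
\end{theorem}

\subsection{Numerical analysis}

Both theorems follow from one estimate. In its statement, weak solutions are
included by taking $\eps=0$ and omitting the terms which contain $\delta$.

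\begin{lemma}\label{lem:moment}
Let $1<\beta<3$, let $\rho$ be an $(\eps,\delta)$-solution, and set
$$
e_r(t,x)=\int_{0<|x-y|\le r}a_\eps(|x-y|)|x-y|^2\rho_t(dy).
$$
Then, for $\eps\le r\le1$,
$$
\int_0^T\!\!\int e_r^2\,d\rho_t\,dt\le
C\big(r^{3-\beta}+\delta(1+\eps^{2-\beta})\big),
$$
where $C$ depends only on $W$, $T$ and a bound for $m_1=\int|x|\,d\rho_0$.
\end{lemma}

\begin{proof}
Let $\psi_r(x)=\sqrt{r^2+|x|^2}-r$. We have $0\le\psi_r\le|x|$,
$0\le D^2\psi_r\le\mathrm{Id}/r$, and $D^2\psi_r\ge\mathrm{Id}/(12r)$ on
$B(0,2r)$. Put $\varphi_t=\psi_r*\rho_t$ and $I(t)=\int\varphi_t\,d\rho_t$. Then
$I(t)-I(s)=\int(\varphi_t+\varphi_s)\,d(\rho_t-\rho_s)$, and $\nabla\varphi_t$,
$D^2\varphi_t$ are continuous in $t$ for the uniform norm. Applying
\eqref{eq:approx} on finer and finer partitions of $[0,T]$, we obtain
\begin{equation}\label{eq:I}
I(T)+2\int_0^TD^\eps_{\varphi_t}(\rho_t)\,dt\le I(0)+\frac{2\delta T}{r}
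\le2m_1+\frac{2\delta T}r .
\end{equation}
The function $\varphi_t$ is convex, and
$D^2\varphi_t\ge\rho_t(B(x,r))\,\mathrm{Id}/(12r)$ on $B(x,r)$. Therefore
\begin{equation}\label{eq:mor}
\int_0^T\!\!\int e_r(t,x)\,\rho_t(B(x,r))\,\rho_t(dx)\,dt\le24(rm_1+\delta T).
\end{equation}
The function $e_r-e_{r/2}$ is bounded both by $e_r$ and by
$Cr^{2-\beta}\rho_t(B(x,r))$. Hence \eqref{eq:mor} gives
$$
\|e_r-e_{r/2}\|^2_{L^2(d\rho_t dt)}\le Cr^{2-\beta}(r+\delta).
$$
If $\beta\le2$, or if $\eps\le r\le2\eps$, the same argument applies to $e_r$
itself. This proves the lemma for $\beta\le2$. For $2<\beta<3$ we add the $L^2$
norms over the scales $r,r/2,r/4,\dots$ down to $\eps$. The two resulting sums
are geometric, and they are bounded by $Cr^{(3-\beta)/2}$ and
$C(\delta\eps^{2-\beta})^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:exist} and \ref{th:conv}]
Estimate \eqref{eq:diag} follows from Lemma \ref{lem:moment} and the
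Cauchy--Schwarz inequality. Let $\rho^n$ be as in Theorem \ref{th:conv}. By
convexity, $\int\psi_R\,d\rho^n_t\le\int\psi_R\,d\rho_0^n+\delta_nT/R$ for
$t\le T$. The right-hand side tends to $0$ as $R\to\infty$, uniformly in $n$.
Since $\psi_R(x)\ge|x|/3$ for $|x|\ge R$, the measures $\rho^n_t$ lie in a
compact subset of $\calP_1$. By Lemma \ref{lem:moment} with $r=1$, the functions
$t\mapsto\int\varphi\,d\rho_t^n$ are uniformly $1/2$-H\"older continuous for
each $\varphi\in\calT$. Ascoli's theorem gives a subsequence converging to some
$\rho$, which satisfies \eqref{eq:diag} by lower semicontinuity.

Now split $D_\varphi^{\eps_n}(\rho^n_t)$ with a continuous cut-off at
$|x-y|\sim r$. The outer part has a bounded continuous kernel, which converges
locally uniformly, so it passes to the limit. By Lemma \ref{lem:moment}, the
time integral of the inner part is at most $Cr^{(3-\beta)/2}+o(1)$. Letting
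$n\to\infty$ and then $r\to0$ gives \eqref{eq:weak}. Existence follows by
taking for $\rho^n$ solutions of the regularized equation.
\end{proof}

For $d=\beta=2$, a generalized solution in the sense of Poupaud \cite{Poupaud}
(see also \cite{DS}) satisfies \eqref{eq:weak} with $D_\varphi(\rho_t)$ replaced
by $D_\varphi(\rho_t)+\int D^2\varphi:d\nu_t$. The defect $\nu_t$ is a measure
with values in the nonnegative symmetric matrices, such that
$\operatorname{tr}\nu_t\le C\sum_x\rho_t(\{x\})^2\delta_x$.

\begin{proposition}\label{prop:defect}
For every generalized solution with $\rho\in C([0,\infty);\calP_1)$, we have
$\nu_t=0$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
We have $D^2\varphi_t(x)\ge\rho_t(\{x\})\,\mathrm{Id}/r$. The argument leading
to \eqref{eq:I} thus gives
$\int_0^T\!\int\rho_t(\{x\})\operatorname{tr}\nu_t(dx)\,dt\le rm_1$ for all
$r>0$. We let $r\to0$ and recall that $\nu_t$ is carried by the atoms of
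$\rho_t$.
\end{proof}

\begin{remark}
Theorem \ref{th:conv} is false for $\beta\ge3$. A regular polygon of $N$ equal
masses inscribed in the unit circle shrinks with a speed at least
$\frac cN\sum_{n\le N/2}(n/N)^{2-\beta}$. So it collapses to a point in a time
which tends to $0$ as $N\to\infty$.
\end{remark}

\section{Fragmentation of a ring}\label{sec:ring}

We call \emph{ring} the uniform probability measure on a circle of positive
radius.

\begin{theorem}\label{th:ring}
Let $d\ge2$ and $\beta>1$. Every ring is the initial datum of a weak solution
$\rho$ with the following properties.
\begin{itemize}
\item[(i)] For each $s>0$, $\rho$ is a sticky particle solution on
$[s,\infty)$, with finitely many particles.
\item[(ii)] There are $T_0>0$ and $m_0$ such that, for all $m\ge m_0$, $\rho$
consists of exactly $2^m$ equal masses at time $t_m=T_0\,2^{-m(\beta-1)}$.
\end{itemize}
The rotations of $\rho$ in the plane of the ring form a continuum of distinct
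solutions with the same initial datum.
\end{theorem}

By a rigid motion and a rescaling of space and time, we may assume that
$b(0)=1$ and that the ring is the uniform measure $\ring$ on the unit circle of
$\RR^2\times\{0\}$. We identify this plane with $\mathbb C$.

The idea is as follows. A chain of $2N$ equal particles can merge by pairs in a
time of order $N^{1-\beta}$, which is summable over dyadic $N$. To link these
steps, each of them must start close to a regular chain and end at a
\emph{prescribed} perturbation of the coarser chain. Backward in time the
particles repel each other and short waves are damped, but long waves have no
time to decay. We cancel them by choosing the collision times. This is possible
because the tension of the chain drops when its particles merge. We first treat
a straight chain, and then show that the curvature is a small perturbation.

In this section $\|\cdot\|$ is the supremum norm of sequences,
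$\osc V=\sup V-\inf V$, and $\gamma=1/\beta\in(0,1)$.

\subsection{Binary collisions}

If $g$ is half the distance between two colliding particles, then $q=g^\beta$
reaches zero with nonzero speed. We let $q$ become negative after the collision
and recover $g=(q^+)^\gamma$. This leads to systems for periodic sequences
$y_j=(p_j,q_j)$ of the form
\begin{equation}\label{eq:abs}
y'=f(p,g),\qquad g_j=(q_j^+)^\gamma .
\end{equation}
We consider them on a set where, for some $w\in\ell^1(\ZZ)$ and $c_0>0$,
\begin{gather}
|f_j(p,g)-f_j(\tilde p,\tilde g)|\le
\sum_kw_{j-k}\big(|p_k-\tilde p_k|+|g_k-\tilde g_k|\big),\label{eq:lip}\\
\text{the $q$-component of $f_j$ is at most $-c_0$ whenever $q_j\le c_0$.}
\label{eq:trans}
\end{gather}

\begin{lemma}\label{lem:ode}
Let $y$ solve \eqref{eq:abs} on $[0,K]$. Then
\begin{equation}\label{eq:qint}
\int_I|q_j|^{\gamma-1}dt\le C|I|^\gamma
\quad\text{for all $j$ and all intervals $I\subset[0,K]$.}
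\end{equation}
If $\tilde y$ is continuous, stays in the same set, and satisfies
$\tilde y(t)=y(0)+\int_0^tf(\tilde p,\tilde g)+R(t)$, then
$\sup_{[0,K]}\|y-\tilde y\|\le C\sup_{[0,K]}\|R\|$. The constants depend only on
$K$, $\beta$, $c_0$ and $\|w\|_{\ell^1}$. The same holds backward in time.
\end{lemma}

\begin{proof}
By \eqref{eq:trans}, $q_j$ crosses $[-c_0,c_0]$ at most once, with speed at
least $c_0$. This gives \eqref{eq:qint}. By homogeneity, for $q\ne0$ and all
$\tilde q$,
\begin{equation}\label{eq:hom1}
|(\tilde q^+)^\gamma-(q^+)^\gamma|\le C|q|^{\gamma-1}|\tilde q-q| .
\end{equation}
We integrate \eqref{eq:lip} over $I=[t_0,t_1]$ before taking the supremum in
$j$, and get
$$
\sup_I\|y-\tilde y\|\le\|(y-\tilde y)(t_0)\|+2\sup\|R\|
+C|I|^\gamma\sup_I\|y-\tilde y\| .
$$
It remains to cover $[0,K]$ by intervals with $C|I|^\gamma\le1/2$.
\end{proof}

Together with Peano's theorem, this gives local existence, uniqueness and
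continuous dependence for \eqref{eq:abs}, in both time directions.

\subsection{A straight chain}

Let $F(x)=x|x|^{-\beta}$ for $x\in\RR\setminus\{0\}$. Consider particles of mass
$1/2$ on a line, moving by $x_l'=\frac12\sum_kF(x_k-x_l)$, $l\in\ZZ$. We group
them by pairs:
$$
x_{2j-1}=\xi_j-g_j,\qquad x_{2j}=\xi_j+g_j,\qquad
\xi_j=j+u_j,\qquad u_j=V_j-V_{j-1}.
$$
In the force on pair $j$, the contributions of the pairs $j+n$ and $j-n$ are
summed together. Define
$\Phi(x,g,\tilde g)=\frac14\sum_{\sigma,\tau=\pm1}F(x+\sigma g+\tau\tilde g)$ and
\begin{align}
J_j&=\sum_{n\ge1}\ \sum_{k=j-n+1}^{j}
\big[\Phi(\xi_{k+n}-\xi_k,g_k,g_{k+n})-F(n)\big],\label{eq:J}\\
M_j&=\frac{\beta-1}4\sum_{k\ne j}\sum_{\tau=\pm1}\int_{-1}^1
|\xi_k+\tau g_k-\xi_j-sg_j|^{-\beta}ds .\notag
\end{align}
The quantity $J_j$ is the renormalized tension between the pairs $j$ and $j+1$.
The equations of motion read $\xi_j'=J_j-J_{j-1}$ and, as long as $g_j>0$,
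$g_j'=-\frac12F(2g_j)+g_jM_j$. We therefore study
\begin{equation}\label{eq:flat}
V_j'=J_j(V,g),\qquad q_j'=-\beta2^{-\beta}+\beta g_j^\beta M_j(V,g),\qquad
g_j=(q_j^+)^\gamma ,
\end{equation}
on the convex set $\calD$ of bounded sequences with $\osc V\le1/20$ and
$0\le g_j\le1/3$. We denote by $f(V,g)$ the right-hand side. It does not change
when a constant is added to $V$.

On $\calD$, particles of the pairs $k$ and $k+n$ are at distance at least $n/5$.
The function $\varrho_n(x,g,\tilde g)=\Phi(n+x,g,\tilde g)-F(n)-F'(n)x$ is then
$O(n^{-\beta-1})$, together with its first and second derivatives, because the
terms linear in $g$ and $\tilde g$ cancel. The $n$-th term of \eqref{eq:J}
equals
\begin{equation}\label{eq:Jn}
F'(n)(V_{j+n}-2V_j+V_{j-n})
+\sum_{k=j-n+1}^j\varrho_n(u_{k+n}-u_k,g_k,g_{k+n})=O(n^{-\beta}).
\end{equation}
Since $\beta>1$, the maps $J,M:\calD\to\ell^\infty$ are bounded and have bounded
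first and second derivatives. Moreover \eqref{eq:lip} holds with
$w_k=C(1+|k|)^{-\beta}$, and \eqref{eq:trans} holds because $M$ is bounded. We
fix $0<\theta<\min(\gamma,\beta-1)$. Then $Df$ is $\theta$-H\"older continuous on
$\calD$.

Near the regular fine chain $g_j=1/4$ we also use a sequence $U$, such that
\begin{equation}\label{eq:U}
x_l=\frac14+\frac{l+U_l-U_{l-1}}2,\qquad
V_j=\frac{U_{2j}}4,\qquad
g_j=\frac14+\frac{U_{2j}-2U_{2j-1}+U_{2j-2}}4 .
\end{equation}
The map $U\mapsto(V,g-\frac14)$ is a linear isomorphism of bounded sequences.
The sequence $U$ describes the fine chain in the same way as $V$ describes the
coarse one.

\begin{proposition}\label{prop:flat}
There are $\eta,K>0$ with the following property. Let $\calB_N$ be the set of
$N$-periodic sequences with norm at most $\eta$. For every $N$ there is a
continuous map $\Psi:\calB_N\to\frac12\calB_{2N}$ such that, for
$V^*\in\calB_N$, the solution of \eqref{eq:flat} with initial data \eqref{eq:U},
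$U=\Psi(V^*)$, exists on $[0,K]$ and satisfies
$$
\osc V(t)\le\tfrac1{40},\qquad g_j(t)\le0.26,\qquad
q_j(K)\le-\tfrac12,\qquad V(K)=V^*+\text{constant}.
$$
\end{proposition}

\begin{proof}
We use the backward time $s=K-t$, so that $y=(V,q)$ solves $y'=-f$. There are
four steps.

\emph{(i) A uniform solution.} When $V$ and $g$ do not depend on $j$, the
tension is
$$
\bar J(g)=\frac14\sum_{n\ge1}n\big[F(n+2g)+F(n-2g)-2F(n)\big].
$$
We have $\bar J(0)=0$, and by strict convexity of $F$ on $(0,\infty)$,
\begin{equation}\label{eq:Jstar}
J_*:=\bar J(1/4)>0 .
\end{equation}
Let $\bar y=(\bar V,\bar q)$ be the uniform backward solution with
$\bar y(0)=(0,-1)$. The function $\bar q$ increases linearly until it vanishes.
Afterwards $\bar g'=-G(\bar g)$, where
$$
G(g)=\frac12\Big[-F(2g)+\sum_{n\ge1}\big(F(n-2g)-F(n+2g)\big)\Big].
$$
The sum telescopes for $g=1/4$, so that $G(1/4)=0$. Moreover
$G'(g)=(\beta-1)\sum_{n\in\ZZ}|n+2g|^{-\beta}>0$. Hence $\bar g$ increases to
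$1/4$ exponentially fast, and
\begin{equation}\label{eq:yprime}
\bar y'(0)=(0,\beta2^{-\beta}),\qquad\lim_{s\to\infty}\bar y'(s)=(-J_*,0).
\end{equation}

\emph{(ii) The linearized system.} Let $\calA$ be the Banach algebra of
$2\times2$ matrices of convolution operators with kernels in $\ell^1(\ZZ)$. The
linearization of $y'=-f$ at $\bar y$ is $z'=L(s)z$, with
$$
L(s)=-Df(\bar V,\bar g)\,
\mathrm{diag}\big(1,\gamma\bar q^{\,\gamma-1}\one_{\bar q>0}\big)\in\calA .
$$
Let $L_*$ be its limit as $s\to\infty$. By step (i),
$\int_0^\infty\|L(s)-L_*\|_\calA\,ds<\infty$.

In the variable $U$, the operator $L_*$ is
$$
(\Lambda U)_l=\frac{\beta-1}2\sum_{n\ne0}|n/2|^{-\beta}(U_{l+n}-U_l).
$$
Indeed, linearizing the particle equations shows that the displacements
$U_l-U_{l-1}$ evolve by $\Lambda$. So $(L_*-\Lambda)U$ is a constant sequence.
For finitely supported $U$ it is also summable, hence zero, and the two kernels
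coincide.

Now $e^{s\Lambda}$ is the convolution with the law of a random walk in continuous
time. One convolution factor of this law is a Poisson law with mean proportional
to $s$, whose $\ell^1$ distance to its own shift tends to $0$ as $s\to\infty$.
Denoting by $\mathsf S$ the shift in $j$, we deduce
\begin{equation}\label{eq:walk}
\sup_{s\ge0}\|e^{sL_*}\|_\calA<\infty,\qquad
\lim_{s\to\infty}\|(\mathsf S-1)e^{sL_*}\|_\calA=0 .
\end{equation}
By Duhamel's formula and Gronwall's lemma, the propagator $\Gamma(s',s)$ of $L$
is bounded in $\calA$ uniformly for $s'\ge s\ge0$, and
\begin{equation}\label{eq:duh}
\|\Gamma(s',s)-e^{(s'-s)L_*}\|_\calA\le C\int_s^\infty\|L-L_*\|_\calA .
\end{equation}

\emph{(iii) Choice of the collision times.} Using \eqref{eq:Jstar}, define the
column vector
$$
z_0=(1,0)+\bar y'(0)/J_*=\big(1,\beta2^{-\beta}/J_*\big).
$$
We claim that
\begin{equation}\label{eq:null}
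\lim_{K\to\infty}\|\Gamma(K,0)z_0\|_{\ell^1}=0,
\end{equation}
where $\Gamma(K,0)z_0$ is a column of two convolution kernels. For
$T=\sum_kT_k\mathsf S^k\in\calA$, let $\widehat T=\sum_kT_k$ be the matrix by
which $T$ acts on constant sequences. By \eqref{eq:walk} and dominated
convergence, $\|e^{sL_*}(T-\widehat T)\|_\calA\to0$ as $s\to\infty$. Writing
$\Gamma(K,0)=\Gamma(K,s)\Gamma(s,0)$ and using \eqref{eq:duh}, we get for every
$s$
$$
\limsup_{K\to\infty}\|\Gamma(K,0)z_0\|_{\ell^1}\le
C|\widehat\Gamma(s,0)z_0|+C\int_s^\infty\|L-L_*\|_\calA .
$$
The constant $(1,0)$ solves the linearized system. So does $\bar y'$, which is
absolutely continuous because $\bar g$ is. Thus
$\widehat\Gamma(s,0)z_0=(1,0)+\bar y'(s)/J_*$, which tends to $0$ by
\eqref{eq:yprime}. This proves \eqref{eq:null}.

\emph{(iv) The nonlinear system.} Let $\eta$ be small and
$K=\eta^{-\theta/2}$. For $V^*\in\calB_N$, solve $y'=-f$ with
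$y_j(0)=\bar y(0)+V_j^*z_0$. Thus $V(0)=V^*$ and $q_j(0)\le-1/2$. Put
$z=y-\bar y$. By homogeneity,
$$
\big|(q^+)^\gamma-(\bar q^+)^\gamma
-\gamma\bar q^{\,\gamma-1}\one_{\bar q>0}(q-\bar q)\big|
\le C|\bar q|^{\gamma-1-\theta}|q-\bar q|^{1+\theta}.
$$
We combine this with \eqref{eq:hom1}, the H\"older continuity of $Df$, and
$|\bar q|\le1$. As long as $(V,g)\in\calD$, we obtain
$$
\|z'-L(s)z\|\le C|\bar q(s)|^{\gamma-1-\theta}\|z\|^{1+\theta}.
$$
Since $\theta<\gamma$, we have $\int_0^K|\bar q|^{\gamma-1-\theta}ds\le CK$. As
$K\eta^\theta\to0$, Duhamel's formula and a continuity argument give
$\|z\|\le C\eta$ on $[0,K]$. In particular $\osc V\le C\eta$ and
$g_j\le1/4+C\eta^\gamma$. By \eqref{eq:null},
$$
\|z(K)\|\le\eta\|\Gamma(K,0)z_0\|_{\ell^1}+CK\eta^{1+\theta}=o(\eta)
\quad\text{as }\eta\to0,
$$
uniformly in $N$ and $V^*$. Also $|\bar g(K)-1/4|\le Ce^{-cK}=o(\eta)$. Let
$\Psi(V^*)$ be the sequence $U$ which corresponds to $(V(K)-\bar V(K),g(K))$ in
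\eqref{eq:U}. Then $\|U\|\le\eta/2$ if $\eta$ is small enough, and $\Psi$ is
continuous by Lemma \ref{lem:ode}. Reversing time gives the result.
\end{proof}

\subsection{A circular chain}

From now on $\eta$ and $K$ are fixed. For even $N$ we put $h=2\pi/N$ and
$\omega=\sum_{n=1}^Nn^{1-\beta}$. We fix $0<\kappa<\min(1,\beta-1)$, so that
$h\omega=o(N^{-\kappa})$. For $N$-periodic sequences $V$ and $P>0$, let
$\mu_N(V,P)$ be the measure with masses $1/N$ at the points
$$
\sqrt{P_j}\,\exp\Big(\frac{2\pi i}N(j+V_j-V_{j-1})\Big),\qquad j=1,\dots,N.
$$
Given $A>0$, let $\Pi_N$ be the compact convex set of $N$-periodic sequences $P$
such that
\begin{equation}\label{eq:Pi}
\osc P\le AN^{-2},\qquad\|P-1\|\le N^{-\kappa}.
\end{equation}

\begin{proposition}\label{prop:circle}
There is $A>0$ such that the following holds for all large even $N$. For
$V^*\in\calB_N$ and $P^*\in\Pi_{2N}$, the sticky particle solution starting from
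$\mu_{2N}(\Psi(V^*),P^*)$ is equal, at time $2\pi Kh^{\beta-1}$, to a rotation of
$\mu_N(V^*+E,Q)$. Here $E=E(V^*,P^*)\in\frac12\calB_N$ and
$Q=Q(V^*,P^*)\in\Pi_N$ are continuous functions.
\end{proposition}

\begin{proof}
In this proof, $C$ does not depend on $A$ or $N$, provided $N$ is large enough in
terms of $A$. The symbols $O$ and $o$ refer to $N\to\infty$ and may depend on
$A$. All estimates are uniform in the indices, the time and the data.

\emph{(i) Coordinates.} We take $2\pi h^{\beta-1}$ as unit of time. With
$\tilde a(r)=b(hr)r^{-\beta}$ and $d_{kl}=|X_k-X_l|/h$, system \eqref{eq:ode}
becomes
\begin{equation}\label{eq:X}
X_k'=\frac12\sum_{l}\tilde a(d_{kl})(X_l-X_k),
\end{equation}
where the sum is over $l$ modulo $2N$ with $X_l\neq X_k$. Write the particles
$2j$ and $2j-1$ as $Z_j\pm hg_je_j$, with $|e_j|=1$. Let $v_j$ be the velocity
field induced by the other pairs, and
$\calM_j=\frac12\int_{-1}^1Dv_j(Z_j+shg_je_j)\,ds$. With $q_j=g_j^\beta$, we find
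\begin{equation}\label{eq:pair}
\begin{gathered}
Z_j'=\tfrac12\big(v_j(X_{2j-1})+v_j(X_{2j})\big),\qquad
e_j'=\calM_je_j-(e_j\cdot\calM_je_j)e_j,\\
q_j'=-\beta2^{-\beta}b(2hg_j)+\beta g_j^\beta\,e_j\cdot\calM_je_j .
\end{gathered}
\end{equation}
We continue this system through $q_j=0$ with $g_j=(q_j^+)^\gamma$. As long as
different pairs stay apart, it has the form \eqref{eq:abs}--\eqref{eq:trans} and
describes the sticky particle solution. In particular this solution depends
continuously on the data.

Next write $X_k=\sqrt{P_k}\,e^{ihx_k}$, with $x_{k+2N}=x_k+N$. After a rotation,
the $x_k(0)$ are given by \eqref{eq:U} with $U=\Psi(V^*)$. From \eqref{eq:X},
\begin{align}
P_k'&=\frac12\sum_l\tilde a(d_{kl})\big(P_l-P_k-h^2d_{kl}^2\big),\label{eq:P}\\
x_k'&=\frac12\sum_l\tilde a(d_{kl})\sqrt{\frac{P_l}{P_k}}\;
\frac{\sin h(x_l-x_k)}h .\label{eq:x}
\end{align}
Set $\xi_j=(x_{2j}+x_{2j-1})/2$ and $\hat g_j=(x_{2j}-x_{2j-1})/2$. Let
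$\zeta(t)$ be the mean of the periodic sequence $\xi_j-j$. Then
$\xi_j=j+\zeta+u_j$ with $u_j=V_j-V_{j-1}$, for an $N$-periodic sequence $V(t)$.
The additive constant in $V(t)$ will be chosen in step (iii).

We work on the largest time interval $[0,t^*]\subset[0,K]$ on which
\begin{equation}\label{eq:boot}
P\text{ satisfies the bounds \eqref{eq:Pi}},\qquad\osc V\le1/20,\qquad g_j\le0.3 .
\end{equation}
We have the identity
$$
d_{kl}^2=\frac{(\sqrt{P_k}-\sqrt{P_l})^2}{h^2}
+\sqrt{P_kP_l}\,\Big(\frac2h\sin\frac{h(x_l-x_k)}2\Big)^2,
$$
whose first term is $O(h^2)$. It gives $|\hat g_j|=g_j+o(1)$. In particular the
inequalities \eqref{eq:boot} are strict at $t=0$. If $k$ and $l$ belong to pairs
at cyclic distance $n\ge1$, it also gives
\begin{equation}\label{eq:dist}
n/C\le d_{kl}\le Cn,\qquad d_{kl}=(1+O(h^2))\,\Delta(x_l-x_k),\qquad
\Delta(x):=\frac{2\sqrt{P_1}}h\Big|\sin\frac{hx}2\Big| .
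\end{equation}
Hence $|\calM_j|\le C$, so that \eqref{eq:trans} and \eqref{eq:qint} hold with
constants independent of $N$.

\emph{(ii) Radial motion.} For $k$ in the pair $j$, put
$\tilde P_k=P_k-h^2g_j^2$. Before the collision,
$(g_j^2)'=-2g_j^2\tilde a(2g_j)+2g_j^2\,e_j\cdot\calM_je_j$. The first term
cancels the contribution of the partner of $k$ to the last term of \eqref{eq:P}.
Therefore
\begin{equation}\label{eq:Ptilde}
\Big|\tilde P_k'-\frac12\sum_l\tilde a(d_{kl})(\tilde P_l-\tilde P_k)+h^2S_k\Big|
\le Ch^2,\qquad
S_k=\frac12\sum_{l\notin\text{pair }j}d_{kl}^2\,\tilde a(d_{kl}).
\end{equation}
The function $H=\Delta^2\tilde a(\Delta)$ is even and $N$-periodic, and
$|H^{(p)}(x)|\le Cx^{2-\beta-p}$ for $p\le2$ and $1/5\le x\le N/2+1$. By
\eqref{eq:dist}, replacing each term of $S_k$ by $H(x_l-x_k)$ produces a total
error $O(h^2N\omega)=o(1)$. Write $x_k=\xi_j+\sigma\hat g_j$, expand $H$ at the
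integers, and average over the two particles of each pair. Up to a term bounded
by $C$, $S_k$ equals
$$
\bar S+\sum_{n=1}^{N-1}H'(n)\big(u_{j+n}-u_j-\sigma\hat g_j\big),
\qquad\text{where }\ \bar S=\sum_{n=1}^{N-1}H(n)\in[0,CN\omega].
$$
We have $\sum H'(n)=0$ by symmetry. Since $u_j=V_j-V_{j-1}$, a summation by parts
gives $|\sum H'(n)u_{j+n}|\le C\osc V$. Thus $|S_k-\bar S|\le C$.

The coefficients $\tilde a(d_{kl})$ in \eqref{eq:Ptilde} are positive. Hence, for
a.e.\ $t$,
$$
(\max\tilde P)'\le-h^2\bar S+Ch^2,\qquad(\min\tilde P)'\ge-h^2\bar S-Ch^2 .
$$
As $P(0)=P^*\in\Pi_{2N}$, we deduce, with $C_1$ independent of $A$,
$$
\osc P(t)\le\Big(\frac A4+C_1\Big)N^{-2},\qquad
\|P(t)-1\|\le(2N)^{-\kappa}+Ch\omega .
$$
We choose $A=4C_1$. Then the bounds \eqref{eq:Pi} hold strictly on $[0,t^*]$ for
large $N$.

\emph{(iii) Angular motion.} Let $F_h(x)=h^{-1}\sin(hx)\,\tilde a(\Delta(x))$.
This function is odd and $N$-periodic, and it converges to $F$ locally uniformly
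on $(0,\infty)$. It satisfies $|F_h^{(p)}(x)|\le Cx^{1-\beta-p}$ for $p\le2$ and
$1/5\le x\le N/2+1$. Define $J^h_j$ by \eqref{eq:J}, with $F_h$ in place of $F$,
$|\hat g|$ in place of $g$, and $1\le n\le N/2$, the term $n=N/2$ having the
weight $1/2$. Averaging \eqref{eq:x} over the pair $j$ gives
$$
\xi_j'=J^h_j-J^h_{j-1}+r_j,\qquad
r_j=O\big(h^2\omega+h^2g_j^{1-\beta}\one_{g_j>0}\big).
$$
The first error comes from the other pairs, by \eqref{eq:dist} and
$P_l/P_k=1+O(h^2)$. The second one comes from the interaction inside the pair,
where the two terms cancel up to the factor
$\sqrt{P_l/P_k}-\sqrt{P_k/P_l}=O(h^2)$. Since $g_j^{1-\beta}=q_j^{\gamma-1}$,
estimate \eqref{eq:qint} yields
$$
\sum_{j=1}^N\int_0^{t^*}|r_j|\,dt=O(h\omega)=o(1).
$$
We fix the additive constant in $V$ by $V_0(0)=U_0/4$ and $V_0'=J_0^h$. Then
$V_j'=J_j^h+\sum_{k=1}^j(r_k-\zeta')$ for $1\le j\le N$, where $\zeta'$ is the
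mean of the $r_k$. Thus $\int_0^{t^*}|V_j'-J_j^h|\,dt=o(1)$.

Formula \eqref{eq:Jn} holds for $F_h$ and bounds the $n$-th term of $J_j^h$ by
$Cn^{-\beta}$. For fixed $n$, this term differs by $o(1)$ from the $n$-th term of
$J_j(V,g)$. We conclude that
\begin{equation}\label{eq:Vres}
\int_0^{t^*}|V_j'-J_j(V,g)|\,dt=o(1).
\end{equation}

\emph{(iv) The gaps.} Fix an integer $n_0$. The pairs at distance more than $n_0$
from $j$ contribute at most $Cn_0^{1-\beta}$ to $\calM_j$ and to $M_j(V,g)$. After
a rigid motion and a dilation by $1/h$, the remaining pairs are within $o(1)$ of
the pairs $\{\xi_k\pm g_k\}$ of the straight chain. Moreover
$\tilde a\to r^{-\beta}$ in $C^1_{loc}(0,\infty)$, and $g^\beta e\cdot\calM e$ is a
continuous function of the vector $ge$ and the matrix $\calM$, even in $ge$. We
let $N\to\infty$ and then $n_0\to\infty$ in \eqref{eq:pair}, and obtain
\begin{equation}\label{eq:qres}
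q_j'=-\beta2^{-\beta}+\beta g_j^\beta M_j(V,g)+o(1).
\end{equation}

\emph{(v) Conclusion.} By \eqref{eq:Vres} and \eqref{eq:qres}, $(V,q)$ solves
\eqref{eq:flat} up to a residual $o(1)$. Its initial value is within $o(1)$ of
that of the solution in Proposition \ref{prop:flat}. By Lemma \ref{lem:ode},
whose constant does not depend on $N$, the two remain within $o(1)$ of each other
on $[0,t^*]$. So all the inequalities in \eqref{eq:boot} are strict, and $t^*=K$.

At time $K$ we have $q_j<0$, so every pair has merged. Moreover
$V(K)=V^*+E+\text{constant}$, where $E$ is normalized by $E_0=0$ and
$\|E\|=o(1)$. We put $Q_j=P_{2j}(K)$. Both $E$ and $Q$ are continuous functions
of $V^*$ and of the final positions, hence of $(V^*,P^*)$.
\end{proof}

\subsection{The cascade}

\begin{proof}[Proof of Theorem \ref{th:ring}]
Choose $m_0$ such that Proposition \ref{prop:circle} applies to $N=2^m$ for all
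$m\ge m_0$. The set $\prod_{m\ge m_0}(\calB_{2^m}\times\Pi_{2^m})$ is convex, and
compact for the product topology. To an element $(V^m,P^m)_{m\ge m_0}$ we
associate
\begin{gather*}
\check V^{m_0}=0,\qquad
\check V^m=\Psi(V^{m-1})-E(V^m,P^{m+1})\quad(m>m_0),\\
\check P^m=Q(V^m,P^{m+1})\quad(m\ge m_0).
\end{gather*}
Since $\Psi$ and $E$ are bounded by $\eta/2$, this defines a continuous map of the
set into itself. It has a fixed point by the Schauder--Tychonoff theorem.

For this fixed point, call \emph{stage $m$} the sticky particle solution which
starts from $\mu_{2^{m+1}}(\Psi(V^m),P^{m+1})$ and runs for the time
$2\pi K(2\pi2^{-m})^{\beta-1}$. For $m>m_0$ it ends at a rotation of
$$
\mu_{2^m}\big(V^m+E(V^m,P^{m+1}),Q(V^m,P^{m+1})\big)
=\mu_{2^m}\big(\Psi(V^{m-1}),P^m\big),
$$
which is the initial state of stage $m-1$. We rotate the stages
$m_0+1,m_0+2,\dots$ successively so that they fit together. Let $t_m$ be the total
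duration of the stages with index at least $m$. It is finite since $\beta>1$, and
it has the form $T_0\,2^{-m(\beta-1)}$. We run stage $m$ on $[t_{m+1},t_m]$, and
continue by the sticky particle dynamics after $t_{m_0}$.

This defines $\rho_t$ for $t>0$, with support in a fixed ball and with properties
(i) and (ii). Clearly $\rho_{t_m}\to\ring$ as $m\to\infty$. Since
$\int\varphi\,d\rho_t$ is monotone for convex $\varphi$, it follows that
$\rho_t\to\ring$ as $t\to0$. Letting $s\to0$ in \eqref{eq:virial} gives
\eqref{eq:int}, and then \eqref{eq:weak} extends to $s=0$. Finally $\ring$ is
invariant under all rotations of its plane, whereas $\rho_{t_{m_0}}$ is invariant
under finitely many of them.
\end{proof}

\begin{corollary}\label{cor:part}
For $d\ge2$ and $\beta>1$, there are two sequences of sticky particle solutions
whose initial data converge to the same ring, and which converge to different weak
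solutions. In particular, the sticky particle dynamics has no continuous extension
to $\calP_1$.
\end{corollary}

\begin{proof}
Take $t\mapsto\rho_{t_m+t}$, and its image by a rotation which does not preserve
$\rho_{t_{m_0}}$.
\end{proof}

\section{Non-uniqueness after blow up}\label{sec:nonuniq}

We now show that rings are produced by regular data. We say that a measure on
$\RR^d$ is \emph{axisymmetric} if it is invariant under the rotations of the
variables $(x_1,x_2)$.

\subsection{Smooth initial data}

\begin{theorem}\label{th:smooth}
Let $d\ge2$ and $1<\beta<3$. There are $w_0,T_1>0$ such that every axisymmetric
probability measure $\rho^{ini}$, supported within distance $w_0$ of the unit
circle of $\RR^2\times\{0\}$, is the initial datum of a continuum of weak solutions
which coincide on $[0,T_1]$. One of them is axisymmetric. The others consist of
finitely many sticky particles at each time $t>T_1$. In particular, uniqueness
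fails for some $\rho^{ini}\in C_c^\infty(\RR^d)$.
\end{theorem}

\begin{proof}
Let $\rho^\eps$ solve the regularized equation with datum $\rho^{ini}$. It is
axisymmetric by uniqueness. Let $\nu_t$ be the image of $\rho^\eps_t$ by
$x\mapsto y=(r,x_3,\dots,x_d)$, where $r=\sqrt{x_1^2+x_2^2}$. Two points with
images $y,\tilde y$ and with polar angles differing by $\vartheta$ are at distance
$$
\ell=\big(|y-\tilde y|^2+2r\tilde r(1-\cos\vartheta)\big)^{1/2}.
$$
With $e_r=(1,0,\dots,0)$, the measure $\nu_t$ is transported by the flow of
$$
y'=-\int\big[\calK_1(y,\tilde y)(y-\tilde y)+\calK_2(y,\tilde y)\,e_r\big]
\nu_t(d\tilde y),
$$
where
$$
\calK_1=\frac1\pi\int_0^\pi a_\eps(\ell)\,d\vartheta,\qquad
\calK_2=\frac{\tilde r}\pi\int_0^\pi(1-\cos\vartheta)\,a_\eps(\ell)\,d\vartheta .
$$
We estimate these kernels for points in $\Omega=B(e_r,1/2)$, with constants
independent of $\eps$. Integrating over $\vartheta\le w$ gives
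\begin{equation}\label{eq:K1}
\calK_1(y,\tilde y)\ge cw^{1-\beta}\quad\text{if }|y-\tilde y|\le w
\text{ and }\eps\le w\le1 .
\end{equation}
Fix $\lambda$ with $\max(0,2-\beta)<\lambda<\min(1,3-\beta)$. The distance $\ell$ is
$1$-Lipschitz in $y$ and satisfies $\ell\ge c\vartheta$. Hence
$\calK_2\le C\int_0^\pi\vartheta^{2-\beta}d\vartheta\le C$, and for
$|y_1-y_2|\le w$,
\begin{equation}\label{eq:K2}
|\calK_2(y_1,\tilde y)-\calK_2(y_2,\tilde y)|\le
C\int_0^\pi\vartheta^{2-\beta}\min(1,w/\vartheta)\,d\vartheta\le Cw^\lambda .
\end{equation}

Let $w(t)$ be the diameter of the support of $\nu_t$. It is a Lipschitz function of
$t$. If it is attained by $y_1,y_2$ and $e=(y_1-y_2)/w$, then
$(y_1-\tilde y)\cdot e$ and $(\tilde y-y_2)\cdot e$ are nonnegative on the support,
and their sum is $w$. By \eqref{eq:K1} and \eqref{eq:K2}, as long as the support
lies in $\Omega$, for a.e.\ $t$ with $\eps\le w(t)\le3w_0$ we have
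$$
w'\le-cw^{2-\beta}+Cw^\lambda\le-\frac c2w^{2-\beta},
$$
provided $w_0$ is small. Since $w(0)\le2w_0$, we get for small $\eps$ that
$w\le2w_0$, and that $w(T_1)\le\eps$ at a time $T_1=Cw_0^{\beta-1}$ independent of
$\eps$. As $\calK_1$ is symmetric, the barycenter of $\nu_t$ moves with speed at most
$C$. So the support does remain in $\Omega$ on $[0,T_1]$ when $w_0$ is small.

By Theorem \ref{th:conv}, a subsequence of $\rho^\eps$ converges to an axisymmetric
global weak solution $\rho$. The image of $\rho_{T_1}$ is a Dirac mass in $\Omega$,
which means that $\rho_{T_1}$ is a ring. After time $T_1$ we may replace $\rho$ by
any of the solutions of Theorem \ref{th:ring}.
\end{proof}

\begin{remark}
For the planar Newtonian potential, the divergence of the regularized velocity is
$-\chi_\eps*\rho^\eps$, where $\chi_\eps$ is a probability density. Hence
$\|\rho_t\|_\infty\le(\|\rho^{ini}\|_\infty^{-1}-t)^{-1}$ for
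$t<\|\rho^{ini}\|_\infty^{-1}$. All the solutions above are therefore continuations
of the unique bounded solution, which blows up at time
$\|\rho^{ini}\|_\infty^{-1}$ \cite{BLL}. In this case the ring corresponds to a shock
of the Burgers equation which governs radial solutions \cite{BGL}. Uniqueness of
entropy solutions for that equation does not survive in the plane.
\end{remark}

\subsection{The Newtonian potential in higher dimension}

\begin{theorem}\label{th:newton}
Let $d\ge3$ and $-\Delta W=\delta_0$. There is an axisymmetric, compactly supported
probability density $\rho^{ini}\in L^\infty(\RR^d)$ whose bounded solution exists on
$[0,1)$ and has the following properties. It has a continuum of continuations as a
global weak solution, and no continuation is axisymmetric on an interval $[0,1+T]$
with $T>0$.
\end{theorem}

Consequently, a criterion which is invariant under rotations retains either no
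continuation of this solution, or infinitely many.

\begin{proof}
\emph{(i) Collapse onto a ring.} We use the following facts from \cite{BLL}. Bounded
compactly supported solutions are unique. For a smooth compactly supported probability
density, the time reversed equation has a global solution $f_s$. It is transported by
the flow of its velocity, and $df/ds=-f^2$ along this flow.

Thus $f_s\le1/s$, and $|x|^{1-d}*f_s\le Cs^{-(d-1)/d}$. This bounds the velocity by an
integrable function of $s$. We apply it to axisymmetric mollifications of $\ring$. The
solutions have uniformly bounded supports for $s\le1$ and are equicontinuous in
$\calP_1$, so a subsequence converges to a curve $f$ with $f_0=\ring$ and $f_s\le1/s$.
For each $s>0$, the bound on the densities allows us to pass to the limit in
$D_\varphi$, and the bound on $|x|^{1-d}*f_s$ gives dominated convergence in time.
Hence $\rho_t=f_{1-t}$ satisfies \eqref{eq:int} and \eqref{eq:weak} on $[0,1]$. It is
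the bounded solution with datum $\rho^{ini}=f_1$, and $\rho_1=\ring$. Theorem
\ref{th:ring} provides a continuum of continuations.

It remains to show that no weak solution $\rho$ with $\rho_0=\ring$ is axisymmetric on
an interval $[0,T]$. Suppose the contrary. The measures $\rho_t$ are supported in the
unit disc of $\RR^2\times\{0\}$, and have no atom outside the origin.

\emph{(ii) The case $d\ge4$.} Let $\mu\neq0$ be a measure without atoms on the disc.
Covering the disc by squares and using the Cauchy--Schwarz inequality, we get
$(\mu\otimes\mu)(0<|x-y|\le r)\ge cr^2$. Hence $\iint|x-y|^{-2}d\mu\,d\mu=\infty$. By
\eqref{eq:int}, $\rho_t=\delta_0$ for a.e.\ $t\le T$, which contradicts the continuity
at $t=0$.

\emph{(iii) The case $d=3$.} Let $\nu_t$ be the image of $\rho_t$ by $P=|x|^2$. Since
$\iint|x-y|^{-1}$ is infinite for a ring, $\nu_t$ has no atom in $(0,1]$ for a.e.\
$t$. For $\varphi(x)=\phi(|x|^2)$ and $\tilde P=|y|^2$,
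\begin{equation}\label{eq:rad}
(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))
=(\phi'(P)-\phi'(\tilde P))(P-\tilde P)+(\phi'(P)+\phi'(\tilde P))|x-y|^2 .
\end{equation}
If $P\ge1/4$, the angular mean of $|x-y|^{-3}$ is at least $c|P-\tilde P|^{-2}$, and
that of $|x-y|^{-1}$ is at most $C\log(e/|P-\tilde P|)$. So, for convex nondecreasing
$\phi$,
\begin{equation}\label{eq:low}
D_\varphi(\rho_t)\ge c\iint_{P\ge1/4,\ \tilde P\ne P}
\frac{\phi'(P)-\phi'(\tilde P)}{P-\tilde P}\,\nu_t(dP)\nu_t(d\tilde P).
\end{equation}
We argue as in Lemma \ref{lem:moment} with the bounded functional
$\iint\psi_r(P-\tilde P)\,d\nu_td\nu_t+2\int P\,d\nu_t$. The corresponding test function
is $\phi_t(P)=\psi_r*\nu_t(P)+P$, which is convex and nondecreasing. Then
\eqref{eq:low} gives
$$
\int_0^T\!\!\int_{P\ge1/4}\nu_t([P-r,P+r])^2\,\nu_t(dP)\,dt\le Cr .
$$
Summing the $L^2$ norms over $r=2^{-k}$, $k\ge0$, we find that
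$$
\calE(t):=\iint_{P\ge1/4}\log\frac e{|P-\tilde P|}\,\nu_t(dP)\nu_t(d\tilde P)
\quad\text{belongs to }L^2(0,T).
$$
For $\phi(P)=((P-\frac14)^+)^3$, the expression \eqref{eq:rad} is at most $C|x-y|^2$,
and it vanishes when $P,\tilde P\le1/4$. Thus $D_\varphi(\rho_t)\le C\calE(t)$. Since
$\phi(1)-\phi(P)\ge c(1-P)$ on $[0,1]$, we deduce
\begin{equation}\label{eq:drop}
\int(1-P)\,\nu_t(dP)\le C\int_0^t\calE=o(\sqrt t)\quad\text{as }t\to0 .
\end{equation}
Finally, for small $w>0$, take a nonnegative convex nondecreasing $\phi\in C^2$ with
$\phi''=1$ on $[1-w,1]$ and $\phi(1)\le2w^2$. By \eqref{eq:weak} and \eqref{eq:low},
$$
c\int_0^t\nu_s([1-w,1])^2\,ds\le2w^2 .
$$
Fix $\alpha>0$ and let $w=\alpha\sqrt t$. By \eqref{eq:drop}, $\nu_s([1-w,1])\to1$ as
$t\to0$, uniformly for $s\le t$. Hence $c\le2\alpha^2$ for every $\alpha>0$, which is a
contradiction.
\end{proof}

\end{document}
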